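\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cla}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\owe}{\mathcal O}
\newcommand{\Sg}{\mathfrak S}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\vol}{\operatorname{vol}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Derived equivalences of Hilbert schemes of points on ruled surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

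\begin{document}
\maketitle

\begin{abstract}
We ask whether the derived category of the Hilbert scheme of $n$ points
on a surface $S$ determines the derived category of $S$.
We prove that it does for every birationally ruled surface which has an
anticanonical divisor, or positive anticanonical Iitaka dimension,
or irregularity at least two.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivations and results}

For a smooth projective variety $X$ over $\C$, we write $D(X)$ for the bounded
derived category of coherent sheaves. Let $S$ be a smooth projective surface
and $S^{[n]}$ its Hilbert scheme of $n$ points. Ploog shows that
$D(S)\cong D(S')$ implies $D(S^{[n]})\cong D(S'^{[n]})$
(\cite[Proposition 8]{Pl07}). This article is concerned with the converse.

\begin{prob}\label{prob}
Suppose that $D(S^{[n]})\cong D(S'^{[n]})$ for some $n\ge 2$.
Does it follow that $D(S)\cong D(S')$?
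\end{prob}

Beckmann gives an affirmative answer for K3 surfaces (\cite{Be23}).
When $S$ is weak del Pezzo or of general type, Belmans, Oberdieck and Rennemo
show that even $S\cong S'$ holds (\cite[Corollary 5]{BOR20}).
The corresponding question for \emph{isomorphisms} of Hilbert schemes is
treated by Bansal, Sarkar and Vats (\cite{BSV25}) and by Sarkar (\cite{Sa26}).

We study Problem \ref{prob} for surfaces of negative Kodaira dimension.
Beyond the weak del Pezzo case there are two difficulties.
First, $K_S$ can be positive on some curves and negative on others, and the
anticanonical model can be a point, so that the symmetric product of $S$ is
not visible from the anticanonical ring.
Second, $S$ can be an elliptic surface with non-trivial Fourier--Mukai
partners, and then an equivalence need not induce a birational map.

We call $S$ \emph{elliptic} if it has a relatively minimal elliptic fibration.
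In this case $\lambda_S$ denotes the minimal degree of a multisection, and
$J_S(b)$ the relatively minimal model of the degree $b$ Picard scheme of the
generic fiber. Our main result reads as follows.

\begin{thm}\label{thm:main}
Let $S$ be a smooth projective surface with $\kappa(S)=-\infty$ which
satisfies at least one of the conditions
$$
\mathrm{(a)}\ \ |-K_S|\ne\emptyset,\qquad
\mathrm{(b)}\ \ \kappa(S,-K_S)\ge 1,\qquad
\mathrm{(c)}\ \ q(S)\ge 2.
$$
Then for every smooth projective surface $S'$ and every $n\ge 2$, the
following are equivalent.
\begin{enumerate}
\item $D(S^{[n]})\cong D(S'^{[n]})$.
\item $D(S)\cong D(S')$.
\item Either $S'\cong S$, or $S$ is elliptic and $S'\cong J_S(b)$ for an
integer $b$ prime to $\lambda_S$.
\end{enumerate}
\end{thm}

The equivalence of (ii) and (iii) is known (\cite{Br98}, \cite{BM01},
\cite{Ka02}), and (ii) implies (i) by Ploog's theorem. We prove that (i)
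implies (iii).

\begin{rem}
\begin{enumerate}
\item Condition (a) says that $S$ carries a non-zero Poisson structure.
It holds for toric surfaces, for Halphen surfaces of any index, for rational
surfaces with $K_S^2\ge 0$, and for blow-ups of $\PP^2$ at arbitrarily many
points of a smooth cubic.
\item We do not settle Problem \ref{prob} for all ruled surfaces. The ones
left open satisfy $q(S)\le 1$, $|-K_S|=\emptyset$ and $\kappa(S,-K_S)\le 0$;
an example is the blow-up of $\PP^2$ at ten very general points.
For them we obtain only the reduction stated in Remark \ref{rem:rest}.
\end{enumerate}
\end{rem}

\subsection{Outline of the proof of Theorem \ref{thm:main}}

Suppose first that $S$ is not elliptic. In \S\ref{sec:support} we show that
a derived equivalence of the Hilbert schemes induces a K-equivalence.
It is then enough to prove the following birational statement.

\begin{thm}[=Theorem \ref{thm:K}]
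Let $S$ be as in Theorem \ref{thm:main}, and assume that $S$ is not elliptic.
If $S^{[n]}$ and $S'^{[n]}$ are K-equivalent, then $S\cong S'$.
\end{thm}

We use two methods. In \S\ref{sec:HC} we show, mainly under (b) or (c), that
a K-equivalence preserves the Hilbert--Chow divisor, and we recover $S$ from a
valuation centered on the small diagonal. In \S\ref{sec:Poisson} we treat the
rest of case (a). There we restrict the K-equivalence to a symplectic leaf
inside the anticanonical divisor, which lowers $n$ by one.

Elliptic surfaces are the subject of \S\ref{sec:elliptic}. We pass to the
generic fiber of $S^{[n]}\to\PP^n$ and extract from the equivalence a single
element of $\SL(2,\Z)$, one of whose entries is the integer $b$.
Two examples are given in \S\ref{sec:examples}.

\subsection{Notation and conventions}

We work over $\C$, and surfaces are smooth and projective.
A surface is called \emph{ruled} if its Kodaira dimension is $-\infty$.
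Numerical equivalence is denoted by $\equiv$.
A curve $C$ on a smooth projective variety $X$ is \emph{K-trivial} if
$K_X\cdot C=0$. We fix $n\ge2$ and put
$$
X:=S^{[n]},\qquad Y:=S^{(n)}=S^n/\Sg_n.
$$
The projections of $S^n$ are $p_1,\dots,p_n$.
Objects attached to $S'$ carry a prime.

\section{Preliminaries}

\subsection{Hilbert schemes of points}

We refer to \cite{Fo68} and \cite{Fo73} for the basic facts.
The Hilbert--Chow morphism $\rho\colon X\to Y$ is a crepant resolution.
Its exceptional locus is a prime divisor $\Delta$, which is divisible by $2$
in $\Pic X$. The image $\rho(\Delta)$ has dimension $2n-2$, and a general
fiber $e$ of $\Delta\to\rho(\Delta)$ is a K-trivial $\PP^1$.
Summation identifies the Albanese variety of $X$ with that of $S$.

For a divisor $L$ on $S$, the divisor $\sum p_i^*L$ descends to $Y$.
We denote the result, and also its pull back to $X$, by $L_n$.
For an irreducible curve $\Gamma\subset S$, the divisor $\Gamma_n$ is prime
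and consists of the subschemes meeting $\Gamma$. We have
\begin{equation}\label{eq:basic}
K_X=(K_S)_n,\quad H^0(X,L_n)=\Sym^nH^0(S,L),\quad
K_X^{2n}=\frac{(2n)!}{2^nn!}(K_S^2)^n.
\end{equation}
In particular $|L_n|$ is spanned by the divisors $B_n$ with $B\in|L|$.
Since the diagonals of $S^n$ have real codimension four,
\begin{equation}\label{eq:pi1}
\pi_1(X\setminus\Delta)\cong\pi_1(S)^n\rtimes\Sg_n,
\end{equation}
and a small loop around $\Delta$ is conjugate to a transposition.

\subsection{K-equivalences}

A birational map $f\colon X\dashrightarrow X'$ of smooth projective varieties
is a \emph{K-equivalence} if $p^*K_X\equiv q^*K_{X'}$ on a resolution
$X\xleftarrow{p}W\xrightarrow{q}X'$ of $f$.
By the negativity lemma (\cite[Lemma 3.39]{KM98}), the discrepancy divisors
of $p$ and $q$ are then equal. Hence $f$ is an isomorphism in codimension one.
A K-equivalence of surfaces is therefore an isomorphism.

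\subsection{Ruled surfaces which are elliptic}

\begin{lem}\label{lem:elliptic}
For a ruled surface $S$, the following are equivalent.
\begin{enumerate}
\item $S$ is elliptic.
\item $K_S^2=0$, and $S$ is covered by K-trivial curves.
\item $K_X^{2n}=0$, and $X$ is covered by K-trivial curves.
\end{enumerate}
In this case the elliptic fibration has base $\PP^1$, and a positive multiple
of $-K_S$ is the pull back of an ample divisor.
\end{lem}

\begin{proof}
Assume (i). Then $K_S$ is numerically a multiple of a fiber, and the multiple
is negative since $S$ is ruled. A general curve of a ruling thus dominates the
base, which must be $\PP^1$. The canonical bundle formula gives the last
assertion, and (ii) and (iii) follow.

Now assume $K_S^2=0$. A fiber of a ruling is nef and has degree $2$ against
$-K_S$, so $-K_S$ lies on the boundary of the positive cone. By the Hodge index
theorem, an irreducible curve $C$ with $C^2\ge0$ satisfies $K_S\cdot C\le0$,
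with equality only if $C$ is numerically proportional to $K_S$.

Suppose (iii). A K-trivial curve through a very general point of $X$ lifts to
a curve in $S^n$. Each of its non-constant projections passes through a very
general point of $S$, and so has non-negative self-intersection.
Their degrees against $K_S$ are non-positive and add up to zero. This gives (ii).

Suppose (ii). The general members $C$ of a covering family satisfy
$C^2=K_S\cdot C=0$. They are mutually disjoint, and hence are the fibers of an
elliptic fibration. It is relatively minimal because $K_S$ is numerically
proportional to $C$.
\end{proof}

Condition (iii) is invariant under K-equivalence.

\section{From derived equivalences to K-equivalences}\label{sec:support}

Let $S$ be a ruled surface, and let $\Phi\colon D(X)\to D(X')$ be an
equivalence with kernel $\mathcal P$. It induces an isomorphism of graded rings
\begin{equation}\label{eq:ring}
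\bigoplus_{m\in\Z}H^0(X,mK_X)\cong\bigoplus_{m\in\Z}H^0(X',mK_{X'})
\end{equation}
(\cite[\S4]{To06}). By \eqref{eq:basic}, $S'$ is ruled too.
The next proof follows Kawamata's analysis of the support of $\mathcal P$ in
\cite[Theorem 2.3]{Ka02}, with a top intersection number in place of bigness.

\begin{prop}\label{prop:birational}
If $S$ is not elliptic, then $X$ and $X'$ are K-equivalent.
If $S$ is elliptic, then so is $S'$.
\end{prop}

\begin{proof}
Let $Z$ be an irreducible component of the support of $\mathcal P$ which
dominates $X$, and write $\dim Z=2n+d$. Let $p$ and $q$ be the maps from a
resolution of $Z$ to $X$ and $X'$. Since $\Phi$ commutes with Serre functors,
\begin{equation}\label{eq:support}
p^*K_X\equiv q^*K_{X'}
\end{equation}
(\cite[\S6.1]{Hu06}). Suppose that $d>0$. Then $Z$ is covered by curves which
are contracted in $X'$, and their images in $X$ are K-trivial. Moreover, for an
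ample divisor $H$ on $X'$,
$$
(p^*K_X)^{2n}\cdot(q^*H)^d=q^*(K_{X'}^{2n}\cdot H^d)=0.
$$
The left hand side is $K_X^{2n}$ times the $H$-degree of a general fiber of
$Z\to X$, and this degree is positive. So $K_X^{2n}=0$, and $S$ is elliptic by
Lemma \ref{lem:elliptic}.

Thus if $S$ is not elliptic, $\Phi(\owe_x)$ has finite support for general
$x\in X$. It is then a shift of the structure sheaf of a point, and the
support of $\mathcal P$ has a component which is the closure of the graph of a
birational map (\cite[Lemma 4.5, Corollary 6.14]{Hu06}).
This map is a K-equivalence by \eqref{eq:support}.

If $S'$ is not elliptic, we apply what we have shown to $\Phi^{-1}$.
Lemma \ref{lem:elliptic} (iii) then shows that $S$ is not elliptic.
\end{proof}

The non-elliptic case of Theorem \ref{thm:main} is now reduced to the following.

\begin{thm}\label{thm:K}
Let $S$ be as in Theorem \ref{thm:main}, and assume that $S$ is not elliptic.
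If there is a K-equivalence $f\colon X\dashrightarrow X'$, then $S\cong S'$.
\end{thm}

The proof is completed in \S\ref{subsec:proofK}.

\section{K-equivalences and the Hilbert--Chow divisor}\label{sec:HC}

\subsection{Notation and the setting}

Throughout \S\ref{sec:HC}, $S$ is a ruled surface which is not elliptic, and
$f\colon X\dashrightarrow X'$ is a K-equivalence with a resolution
$X\xleftarrow{p}W\xrightarrow{q}X'$. Then $S'$ is ruled, $q(S')=q(S)$, and
\eqref{eq:basic} gives
\begin{equation}\label{eq:same}
|K_S^2|=|K_{S'}^2|,\qquad h^0(-mK_S)=h^0(-mK_{S'})\ \text{ for all }m.
\end{equation}
Let $D\subset X$ be the strict transform of $\Delta'$.
It inherits the following properties from $\Delta'$.
\begin{itemize}
\item[(D1)] $D$ is divisible by $2$ in $\Pic X$.
\item[(D2)] $h^0(X,mD)=1$ for all $m>0$.
\item[(D3)] $D$ is covered by K-trivial rational curves.
\end{itemize}

\begin{lem}\label{lem:minus2}
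We have $D\ne\Gamma_n$ for every $(-2)$-curve $\Gamma$ on $S$.
\end{lem}

\begin{proof}
Fix general points $x_2,\dots,x_n$ and pull back along the map
$S\setminus\{x_2,\dots,x_n\}\to X$ which adds these points.
If $D=\Gamma_n$, then (D1) shows that $\Gamma$ is divisible by $2$ in $\Pic S$.
Hence $4$ divides $\Gamma^2$, which is false.
\end{proof}

\subsection{Preservation of the Hilbert--Chow divisor}

\begin{prop}\label{prop:irregular}
If $q(S)\ge2$, then $D=\Delta$.
\end{prop}

\begin{proof}
Put $g=q(S)$ and $K=K_S$, and let $F$ be the class of a fiber of the ruling.
Then $K\cdot F=-2$ and $K^2\le 8(1-g)<0$. Pull back a symplectic basis of the
first cohomology of the base curve to classes $a_j,b_j$ $(1\le j\le g)$ on $S$,
so that $a_jb_j=F$. For a cohomology class $x$ on $S$ we write
$x^+=\sum_ip_i^*x$, and we put
$$
\theta:=\sum_ja_j^+b_j^+\in H^2(S^n,\Q).
$$

Suppose that $D\ne\Delta$, and let $\hat D\subset S^n$ be the inverse image of
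the divisor $\rho(D)$. The classes $K^+$ and $\theta$ descend to $Y$, and
$\theta$ comes from the Albanese variety. Therefore their pull backs to $W$
also come from $Y'$. Since $\dim\rho'(\Delta')=2n-2$, we obtain
\begin{equation}\label{eq:vanish}
(K^+)^{2n-1-k}\cdot\theta^k\cdot\hat D=0\qquad(k=0,1,2).
\end{equation}

The class of $\hat D$ is $\Sg_n$-invariant, so we can write
$$
[\hat D]=L^++c\,\theta+\eta .
$$
Here $L\in H^2(S,\Q)$, $c\in\Q$, and $\eta$ is a linear combination of the
classes $a_j^+a_l^+$, $b_j^+b_l^+$, $a_j^+b_l^+$ and
$a_j^+b_j^+-a_l^+b_l^+$ with $j\ne l$.

Integrate a monomial in the $a_j^+,b_j^+$ against a product of pull backs of
even classes. A term contributes only if each factor of $S^n$ receives either
no odd class or exactly one pair $a_jb_j$. Thus in such an integral
$\prod_{j\in J}a_j^+b_j^+$ can be replaced by $(F^+)^{|J|}$, and the other
monomials by zero. Consequently $\theta^k$ can be replaced by
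$g(g-1)\cdots(g-k+1)(F^+)^k$, and $\theta^k\eta$ by zero.
As $g\ge2$, the equation \eqref{eq:vanish} becomes
$$
(K^+)^{2n-1-k}\cdot(F^+)^k\cdot\bigl(L+c(g-k)F\bigr)^+=0\qquad(k=0,1,2).
$$
To evaluate it, substitute $M=K+tF+\varepsilon(L+c(g-k)F)$ in
$\int_{S^n}\exp(M^+)=(M^2/2)^n$ and take the coefficient of $\varepsilon t^k$.
Using $K^2\ne0$ and $n\ge2$, we get
$$
4(n-k)\bigl(K\cdot L-2c(g-k)\bigr)=k\,(K^2)(F\cdot L)\qquad(k=0,1,2).
$$
Both sides have degree at most two in $k$, so they agree as polynomials.
Hence $c=K\cdot L=F\cdot L=0$.

The restriction of $\hat D$ to $S\times\{(x_2,\dots,x_n)\}$, for general $x_i$,
is an effective divisor of class $L$. It is non-zero, since otherwise
$[\hat D]=\eta$ would have degree zero against an ample class $H^+$.
It is contained in fibers of the ruling and has degree zero against $K$,
so it cannot be a sum of smooth fibers. It therefore contains a component
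$\Gamma$ of a reducible fiber. There are only finitely many such components,
so $\Gamma\times S^{n-1}\subset\hat D$ for one of them. Then $D=\Gamma_n$ and
$L=\Gamma$, and $\Gamma$ is a $(-2)$-curve.
This contradicts Lemma \ref{lem:minus2}.
\end{proof}

\begin{prop}\label{prop:anticanonical}
Assume that $\kappa(S,-K_S)\ge1$, or that $S$ is a $\PP^1$-bundle over an
elliptic curve with $|-K_S|\ne\emptyset$. Then $D=\Delta$.
\end{prop}

\begin{proof}
Suppose that $D\ne\Delta$, and take a sufficiently divisible $m>0$.
The divisor $\Delta'$ is not in the base locus of $|-mK_{X'}|$, so $D$ is not
in that of $|-mK_X|$. Hence there is $B\in|-mK_S|$ with $D\not\subset B_n$.

Let $\ell$ be a curve as in (D3) through a very general point $\xi$ of $D$.
It is not contained in $B_n$, and $B_n\cdot\ell=0$. Thus the subschemes
parametrized by $\ell$ are disjoint from $B$. As $\xi\notin\Delta$, their
supports sweep out at least one curve. We call the irreducible curves swept
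out the \emph{traces} of $\ell$. Each trace is disjoint from $B$, is therefore
K-trivial, and passes through a point of $\xi$.

\emph{Case 1: $\kappa(S,-K_S)\ne1$.}
The surface $S$ is not covered by K-trivial curves. This is clear if $-K_S$ is
big, and follows from Lemma \ref{lem:elliptic} if $S$ is a $\PP^1$-bundle over
an elliptic curve. So there are only countably many irreducible K-trivial
curves. Since $\xi$ is very general, $D=\Gamma_n$ for one of them, and the
$n-1$ points of $\xi$ outside $\Gamma$ stay fixed along $\ell$.
Hence $\ell$ dominates $\Gamma$, and $\Gamma$ is rational.

A $\PP^1$-bundle over an elliptic curve has no K-trivial rational curves.
If $-K_S$ is big, then $\Gamma^2<0$, so $\Gamma$ is a $(-2)$-curve,
contrary to Lemma \ref{lem:minus2}.

\emph{Case 2: $\kappa(S,-K_S)=1$.}
The moving part of $|-mK_S|$ defines a fibration $\pi\colon S\to T$ onto a
curve. The divisor $B$ is supported in fibers and contains the support of a
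whole fiber. Thus the smooth fibers are elliptic curves, and every trace lies
in a fiber. So $\ell$ is contracted by $X\to T^{(n)}$. A product of elliptic
curves contains no rational curve. Therefore either $\xi$ meets a singular
fiber, or two points of $\xi$ lie on the same smooth fiber.

In the first case $D=\Gamma_n$ for a component $\Gamma$ of a singular fiber.
The other points of $\xi$ lie on distinct smooth fibers and stay fixed along
$\ell$, so $\Gamma$ is a trace. If $\Gamma^2<0$, then $\Gamma$ is a
$(-2)$-curve, contrary to Lemma \ref{lem:minus2}. If $\Gamma^2=0$, a multiple of
$\Gamma$ moves in a linear system, contrary to (D2).

In the second case $D$ is the closure of the locus of reduced subschemes with
two points on one smooth fiber. Identify the general curve $e$ with
$\PP(T_xS)$, and take coordinates $(t,u)$ at $x$ with $t$ coming from $T$.
Then $D$ meets $e$ only at the vertical direction. Near this point it is
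defined by $(t_1-t_2)/(u_1-u_2)$, which restricts to a coordinate on $e$.
So $D\cdot e=1$, contrary to (D1).
\end{proof}

\subsection{Recovering the surface from the small diagonal}

The map $f$ need not be defined anywhere over the small diagonal
$S\subset Y$. We therefore replace this subvariety by the monomial valuation of
an $n$-cycle, as in the McKay correspondence of Ito and Reid (\cite{IR96}).

\begin{prop}\label{prop:diagonal}
Assume that $D=\Delta$, and that $q(S)>0$, or $K_S^2\ne0$, or $-K_S$ is big.
Then $S\cong S'$.
\end{prop}

\begin{proof}
\emph{Step 1: A divisor over the small diagonal.}
Let $\gamma=(1\,2\cdots n)$, and let $\zeta$ be a primitive $n$-th root of unity.
Take an \'etale map $u\colon S_0\to\C^2$ on an open subset $S_0\subset S$, and
put $w_k=\sum_j\zeta^{jk}u\circ p_j$ for $0\le k\le n-1$.
These are \'etale coordinates on $S_0^n$, and the small diagonal is a connected
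component of $\{w_1=\dots=w_{n-1}=0\}$. Blow it up with weight $k$ on the two
entries of $w_k$. The exceptional divisor $\hat G$ is a bundle of weighted
projective spaces over $S_0$, on which $\gamma$ acts trivially.
The inertia group of $\hat G$ in $\Sg_n$ is cyclic and contains $\gamma$.
It equals $\langle\gamma\rangle$, because $\gamma$ generates its own centralizer.

We may choose $W$ so that the induced valuation of $\C(Y)$ is given by a smooth
prime divisor $G\subset W$. The map $W\to Y$ restricts to a surjection
$a\colon G\to S$ onto the small diagonal, whose general fibers are unirational.

\emph{Step 2: The center of $G$ on $Y'$.}
Since $D=\Delta$, the map $f$ identifies open subsets of $X\setminus\Delta$ and
$X'\setminus\Delta'$ whose complements have codimension at least two.
By \eqref{eq:pi1} we get an isomorphism
$$
\pi_1(S)^n\rtimes\Sg_n\cong\pi_1(S')^n\rtimes\Sg_n .
$$
Consider a small loop around a general point of $G$.
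On the left it is conjugate to an $n$-cycle. Let $\sum_{i=1}^rm_ix_i$, with
distinct $x_i$, be the image of this point in $Y'$. On the right the loop is
conjugate to an element $\gamma'$ of $\prod_i\Sg_{m_i}$, which is the local
fundamental group of the smooth locus of $Y'$ there.

We claim that $\gamma'$ is an $n$-cycle. If $q(S)=0$, our isomorphism is an
automorphism of $\Sg_n$ preserving transpositions, and so it is inner.
If $q(S)>0$, then $\pi_1(S)$ and $\pi_1(S')$ are infinite surface groups.
The centralizer of a permutation with $s$ cycles contains the $s$-th power of
the surface group with finite index. It thus has virtual cohomological
dimension $2s$, and the number of cycles is preserved. This proves the claim.

It follows that $r=1$. So $W\to Y'$ restricts to a morphism $b\colon G\to S'$
into the small diagonal. The restriction of $K_Y$ to the small diagonal is
$nK_S$, and therefore
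\begin{equation}\label{eq:ab}
a^*K_S\equiv b^*K_{S'}.
\end{equation}

\emph{Step 3: A map of surfaces.}
If $b$ were not surjective, \eqref{eq:ab} would give $K_S^2=0$, and curves in the
fibers of $b$ would map to K-trivial curves covering $S$.
This is excluded by Lemma \ref{lem:elliptic}.

Next, $b$ contracts the general fibers of $a$. Otherwise the rational curves in
them would map to K-trivial rational curves covering $S'$, whereas a rational
curve through a very general point has negative degree against $K_{S'}$.
Thus $b=h\circ a$ for a dominant rational map $h\colon S\dashrightarrow S'$.
By \eqref{eq:ab}, the pull backs of $K_S$ and $K_{S'}$ to a resolution of $h$
are numerically equivalent.

It remains to see that $\deg h=1$, for then $h$ is a K-equivalence of surfaces.
We have
$$
K_S^2=(\deg h)K_{S'}^2,\qquad \vol(-K_S)=(\deg h)\vol(-K_{S'}).
$$
By \eqref{eq:same}, we are done if $K_S^2\ne0$ or $-K_S$ is big.
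Suppose that $q(S)>0$, and identify the Albanese varieties by means of $f$.
On the small diagonal the Albanese map of $Y$ is $n$ times that of $S$.
Hence $\mathrm{alb}_S$ and $\mathrm{alb}_{S'}\circ h$ differ by a translation,
and $h$ induces an isomorphism between the base curves of the rulings.
A general fiber of the ruling of $S$ thus maps with degree $\deg h$ onto a
fiber of the ruling of $S'$. Both have canonical degree $-2$, so $\deg h=1$.
\end{proof}

\section{K-equivalences and Poisson structures}\label{sec:Poisson}

\subsection{Bivector fields on the Hilbert scheme}

In this section we consider ruled surfaces with the following property.
\begin{itemize}
\item[($*$)] $h^0(-mK_S)=1$ for all $m>0$, and either $S$ is rational, or
$q(S)=1$ and $K_S^2<0$.
\end{itemize}
Let $\sigma$ be a non-zero section of $\wedge^2T_S$ and $B$ its zero divisor.

\begin{lem}\label{lem:fields}
If $S$ is rational and satisfies $(*)$, then $h^0(T_S)\le1$.
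\end{lem}

\begin{proof}
The linear algebraic group $\Aut^0S$ acts on the line $\C\sigma$ through a
character. If its dimension is at least two, it has a one-dimensional connected
algebraic subgroup which preserves the rational $2$-form $\omega=\sigma^{-1}$.
Let $v$ be the corresponding vector field. By the theorems of Rosenlicht and
L\"uroth, the field of invariant functions is $\C(t)$ for some $t$.

The non-zero $1$-form $\iota_v\omega$ is invariant and annihilates $v$.
It is therefore the pull back by $t$ of a rational $1$-form on $\PP^1$.
The latter has a pole, which we may place at $t=\infty$. Then $\iota_v\omega$ has
a pole along every polar curve of $t$. But $\iota_v\omega$ is regular on
$S\setminus B$, and hence so is $t$. This gives $h^0(mB)\ge2$ for large $m$,
a contradiction.
\end{proof}

Let $\Gamma$ be a component of $B$. The addition map
$\Gamma\times S^{(n-1)}\to\Gamma_n$ is birational. We call the images in $X$ of
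its general slices $\{x\}\times S^{(n-1)}$ the \emph{slices} of $\Gamma_n$.

\begin{lem}\label{lem:bivector}
Assume $(*)$.
\begin{enumerate}
\item There is a bivector field on $X$ with the following property: for each
component $\Gamma$ of $B$, its image at a general point of $\Gamma_n$ is
exactly the tangent space to the slice.
\item There is a component $\Gamma$ of $B$ such that every bivector field on
$X$ is tangent to the slice at a general point of $\Gamma_n$.
\end{enumerate}
\end{lem}

\begin{proof}
Near a general point of $\Gamma_n$, the map $\rho$ is an isomorphism and
$S^n\to Y$ is \'etale. So we can compute at a general point of
$\Gamma\times S^{n-1}$.

(i) By a theorem of Bottacin (\cite{Bo98}), $\sum p_i^*\sigma$ extends to a regular
bivector field on $X$. At our point the first summand vanishes, and the others
are non-degenerate on their factors.

(ii) By Hartogs' theorem, a bivector field on $X$ gives an $\Sg_n$-invariant one
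on $S^n$. By the K\"unneth formula, the space of the latter is
$$
H^0(\wedge^2T_S)\oplus\wedge^2H^0(T_S),
$$
where $v\wedge w$ in the second summand stands for
$\sum_{i\ne j}p_i^*v\wedge p_j^*w$.
If $S$ is rational, the second summand is zero by Lemma \ref{lem:fields}, and
any $\Gamma$ will do.

Suppose that $q(S)=1$ and $K_S^2<0$. The ruling has a reducible fiber. A vector
field on $S$ induces one on the elliptic base curve, which vanishes at the image
of this fiber and hence everywhere. So all vector fields on $S$ are vertical.
They are also tangent to $B$, the only anticanonical divisor.
Since $B$ has degree $2$ on the fibers, it has a horizontal component $\Gamma$.
All vector fields vanish along $\Gamma$, and the assertion follows.
\end{proof}

\begin{prop}\label{prop:Poisson}
If $S$ satisfies $(*)$ and $f\colon X\dashrightarrow X'$ is a K-equivalence,
then $S\cong S'$.
\end{prop}

\begin{proof}
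By \eqref{eq:basic}, $S'$ also satisfies $(*)$. We show that $S^{[n-1]}$ and
$S'^{[n-1]}$ are K-equivalent. The statement then follows by descending
induction, since K-equivalent surfaces are isomorphic.

The map $f$ sends the unique anticanonical divisor $B_n$ to $B'_n$.
Choose $\Gamma'\subset B'$ as in Lemma \ref{lem:bivector} (ii). There is a
component $\Gamma\subset B$ such that $f$ maps $\Gamma_n$ birationally onto
$\Gamma'_n$. As $f$ is an isomorphism in codimension one, it carries the
bivector field of Lemma \ref{lem:bivector} (i) to a regular bivector field on
$X'$. Therefore the differential of $f$ maps the tangent spaces to the slices of
$\Gamma_n$ into those of $\Gamma'_n$. Both kinds of slices are irreducible of
dimension $2n-2$. So $f$ restricts to a birational map from a general slice
$x+S^{(n-1)}$ onto a slice $x'+S'^{(n-1)}$.

Take a resolution $W$ of $f$. We restrict the relation $p^*K_X\equiv q^*K_{X'}$ to
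a resolution of the strict transform of this slice in $W$. The pull back of
$K_Y$ under $S^{(n-1)}\to Y$, $z\mapsto x+z$, is $(K_S)_{n-1}$, and likewise for
$S'$. Hence our birational map is a K-equivalence
$S^{[n-1]}\dashrightarrow S'^{[n-1]}$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:K}}\label{subsec:proofK}

In case (c), we apply Propositions \ref{prop:irregular} and \ref{prop:diagonal}.

In case (b), Proposition \ref{prop:anticanonical} gives $D=\Delta$.
If $\kappa(S,-K_S)=1$, then $S$ is covered by K-trivial curves, and so $K_S^2\ne0$
by Lemma \ref{lem:elliptic}. Otherwise $-K_S$ is big.
Thus Proposition \ref{prop:diagonal} applies.

Finally suppose that (a) holds, but neither (b) nor (c). Then $h^0(-mK_S)=1$ for
all $m>0$, and $q(S)\le1$. Either $S$ satisfies $(*)$ and we use
Proposition \ref{prop:Poisson}, or $S$ is a $\PP^1$-bundle over an elliptic curve
and we use Propositions \ref{prop:anticanonical} and \ref{prop:diagonal}.
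\qed

\section{Equivalences for elliptic surfaces}\label{sec:elliptic}

\subsection{Notation and the setting}

Let $S$ be ruled and elliptic, and let $\Phi\colon D(X)\to D(X')$ be an
equivalence. By Proposition \ref{prop:birational}, $S'$ is elliptic as well.
Denote the fibrations by $S\to C$ and $S'\to C'$, where $C\cong C'\cong\PP^1$.

Put $K=\C(C)$. Let $T_0$ be the generic fiber of $S\to C$, let $E$ be its
Jacobian, and let $\xi_0\in H^1(K,E)$ be its class. The Brauer group of $K$
vanishes, so the order of $\xi_0$ is $\lambda_S$. The generic fiber of $J_S(b)$
has class $b\xi_0$.

By Lemma \ref{lem:elliptic}, $X\to C^{(n)}\cong\PP^n$ is the morphism to the
anticanonical model. Hence \eqref{eq:ring} gives an isomorphism
$\varphi\colon C^{(n)}\to C'^{(n)}$. We use it to identify both function fields
with a single field $L$. Let $T$ and $T'$ be the generic fibers of $X$ and $X'$
over $L$. They are torsors under abelian varieties $A$ and $A'$.
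Over $L_1:=\C(C^n)$ we have $T=\prod_ip_i^*T_0$ and $A=\prod_ip_i^*E$,
where $p_i$ now denotes the projections of $C^n$.

\begin{lem}\label{lem:generic}
The functor $\Phi$ induces a Fourier--Mukai equivalence
$\Phi_L\colon D(T)\to D(T')$ over $L$.
\end{lem}

\begin{proof}
Choose corresponding anti-pluricanonical sections $s_0$ and $s_0'$, coming from
the bases, such that both fibrations are smooth over the affine open sets
$U=\{s_0\ne0\}$ and $U'=\varphi(U)$. Regarded as natural transformations,
sections which correspond under \eqref{eq:ring} are intertwined by $\Phi$.
In particular $\Phi$ matches the objects supported on $\{s_0=0\}$ with those
supported on $\{s'_0=0\}$ (\cite[\S4]{To06}). Passing to dg quotients, we get an
equivalence between the dg categories of perfect complexes on $X_U$ and on
$X'_{U'}$. On $\HH^0(X_U)=\owe(U)$ it induces $s/s_0\mapsto s'/s'_0$, which is
the identification given by $\varphi$.

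An $\owe(U)$-linear structure on a dg category amounts to a map of
$E_2$-algebras from $\owe(U)$ to its Hochschild cochain complex
(cf.~\cite[\S5.3]{Lu17}). The Hochschild cohomology of $X_U$ vanishes in negative
degrees, so such a map is determined by the induced homomorphism to $\HH^0$.
Our equivalence is therefore $\owe(U)$-linear. By \cite[\S8]{Toe07}, it is given
by a perfect complex on $X_U\times_UX'_{U'}$, and so is its inverse.
We restrict these kernels to the generic point of $U$.
\end{proof}

We recall the results of Orlov \cite{Or02} and Polishchuk \cite{Po96} on abelian
varieties over an algebraically closed field of characteristic zero.
For $w\in A\times\hat A$, let $\tau_w$ be the autoequivalence which translates and
then tensors by the line bundle given by $w$.
\begin{itemize}
\item An equivalence $\Psi\colon D(A)\to D(A')$ determines an isomorphism
$g\colon A\times\hat A\to A'\times\hat A'$ by the rule
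$\Psi\tau_w\cong\tau_{g(w)}\Psi$.
\item The isomorphisms which occur are exactly the \emph{isometric} ones,
that is, those whose inverse is the adjoint
$$
g^\dagger=\begin{pmatrix}\hat g_4&-\hat g_2\\-\hat g_3&\hat g_1\end{pmatrix}
\qquad\text{of}\qquad
g=\begin{pmatrix}g_1&g_2\\g_3&g_4\end{pmatrix}.
$$
\item Two equivalences with the same $g$ differ by some $\tau_w$ and a shift.
\end{itemize}
We apply this to $\Phi_L$ over $\bar L$. The resulting $g$ commutes with the Galois
action, so it is defined over $L$.

\subsection{The isomorphism of the bases}

\begin{lem}\label{lem:base}
The map $\varphi$ is the symmetric power of an isomorphism $C\to C'$.
\end{lem}

\begin{proof}
For an abelian variety over a field, consider the Zariski closure of the
Galois image on its rational Tate module. We call the finite extension cut out
by the identity component the \emph{connectedness field}. It does not change
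under isogenies or under taking powers. So the existence of $g$ shows that $A$
and $A'$ have the same connectedness field.

Let $\C(\tilde C)$ be the connectedness field of $E$, and $\mu$ its Galois group
over $K$. The Galois group of $L_1$ surjects onto the $n$-th power of that of $K$,
and the Galois group of $L_1/L$ permutes the $n$ summands of the Tate module of
$A$. It follows that the connectedness field of $A$ is $\C(\tilde C^n)$,
with Galois group $\mu^n\rtimes\Sg_n$ over $L$. Taking normalizations, we can lift
$\varphi$ to an isomorphism
$\tilde\varphi\colon\tilde C^n\to\tilde C'^n$.

Put $H=\sum_ip_i^*(\mathrm{point})$ on $\tilde C^n$. The hyperplane class of
$C^{(n)}$ pulls back numerically to a positive multiple of $H$. Hence
$\tilde\varphi^*H'$ is numerically a positive multiple of $H$, and the multiple is
one since both have top self-intersection $n!$.
A coordinate curve of $\tilde C^n$ has $H$-degree one. So its image has degree one
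over one factor of $\tilde C'^n$ and is constant over the others.
Thus $\tilde\varphi$ permutes the $n$ families of coordinate curves.
After composing with an element of $\Sg_n$, it is a product of isomorphisms of
curves.

The subgroup $\mu^n$ consists of the deck transformations which preserve each of
these families. So $\tilde\varphi$ descends to a product map
$\psi_1\times\dots\times\psi_n\colon C^n\to C'^n$ lying over $\varphi$.
It conjugates each transposition to a permutation, necessarily the same one.
This forces $\psi_1=\dots=\psi_n$.
\end{proof}

From now on we take $C=C'$ and $\varphi=\mathrm{id}$.

\subsection{The proof of Theorem \ref{thm:main} in the elliptic case}

Put $V=E\times\hat E$ and $V'=E'\times\hat E'$. Over $L_1$, the isomorphism $g$ is a
matrix of homomorphisms $g_{ij}\colon p_j^*V\to p_i^*V'$.

\begin{cla}\label{cla:matrix}
There is an identification $E'\cong E$ over $K$ under which
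$$
g_{ij}=\delta_{ij}\gamma+\beta,\qquad \gamma\in\SL(2,\Z),\quad
\beta\in\operatorname{End}V .
$$
Here $\beta=0$ unless $E$ is constant, that is, obtained by base change from $\C$.
Moreover $g$ is induced by an equivalence $\Psi\colon D(A_{L_1})\to D(A'_{L_1})$
defined over $L_1$.
\end{cla}

\begin{proof}
Homomorphisms of abelian varieties do not change under regular field extensions.
So each $g_{ii}$ is defined over $K$. Since $g$ is defined over $L$, the $g_{ii}$ are
all pull backs of one homomorphism $\alpha\colon V\to V'$.

Suppose that $g_{ij}\ne0$ for some $i\ne j$. Specializing all coordinates except the
$i$-th, or except the $j$-th, to general points, we see that $E$ and $E'$ are
isogenous over $K$ to constant curves. Hence they are constant.
Then every $g_{ij}$ is defined over $\C$, and by symmetry the off-diagonal entries
are equal to one homomorphism $\beta$. Otherwise we put $\beta=0$.

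In both cases $g=\epsilon I+\beta J$, where $\epsilon=\alpha-\beta$ and $J$ is the matrix
all of whose entries are $1$. We have $g^\dagger=\epsilon^\dagger I+\beta^\dagger J$.
As $n\ge2$, the coefficient of $I$ in $g^\dagger g=I$ gives
$\epsilon^\dagger\epsilon=1$. So $\epsilon\colon V\to V'$ is isometric, and over $\bar K$ it comes
from an equivalence of elliptic curves. By the description of these
(cf.~\cite[Chapter 9]{Hu06}), $\epsilon$ is the composite of an element
$\gamma\in\SL(2,\Z)$, acting on $V=E^2$, with the map induced by an isomorphism
$E\to E'$. Since $\epsilon$ and $\gamma$ are defined over $K$, so is this isomorphism.

If $E$ is constant, then $g$ is realized by an equivalence over $\C$.
Otherwise $g=\gamma I$. The matrix $\gamma$ is realized over $K$ by a word in the
Poincar\'e transform and the tensor product with $\owe_E(0)$, and we take for
$\Psi$ the exterior product of its $n$ pull backs.
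\end{proof}

We now compare descent data, as is done for torsors in \cite{AKW17}.
Choose $\bar L$-points of $T$ and $T'$, and let $\xi_s$ and $\xi'_s$ be the resulting
cocycles, where $s$ runs over the Galois group of $L_1$. We view them as taking
values in $A\times\hat A$ and $A'\times\hat A'$. Over $\bar L$ we can write
$\Phi_L\cong\tau_w\Psi[k]$. Because $\Phi_L$ is defined on the torsors, its conjugate
by $s$ is $\tau_{\xi'_s}^{-1}\Phi_L\tau_{\xi_s}$. Because $\Psi$ is defined over $L_1$,
this conjugate is also $\tau_{s(w)}\Psi[k]$. Hence $g(\xi_s)-\xi'_s=s(w)-w$.
The first of the $n$ components of this relation reads
$$
p_1^*\bigl((\gamma+\beta)(\xi_0,0)-(\xi'_0,0)\bigr)
+\sum_{j\ge2}\beta\,p_j^*(\xi_0,0)=0
\quad\text{in } H^1(L_1,p_1^*V).
$$

This equality of torsors holds over a dense open subset of $C^n$. We restrict it
to a general coordinate curve, on which the terms coming from the fixed
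coordinates become trivial. Letting the first coordinate vary, we get
$(\gamma+\beta)(\xi_0,0)=(\xi'_0,0)$. If $E$ is constant, we also let the second
coordinate vary and get $\beta(\xi_0,0)=0$. In all cases
$$
\gamma(\xi_0,0)=(\xi'_0,0)\quad\text{in } H^1(K,E)^2.
$$
Let $(b,d)$ be the first column of $\gamma$. Then $\xi'_0=b\xi_0$ and $d\xi_0=0$.
Thus $\lambda_S$ divides $d$, and $b$ is prime to $\lambda_S$.
The relatively minimal elliptic surfaces $S'$ and $J_S(b)$ have isomorphic generic
fibers, so they are isomorphic.

Together with Proposition \ref{prop:birational} and Theorem \ref{thm:K}, this
completes the proof of Theorem \ref{thm:main}.
\qed

\section{Examples}\label{sec:examples}

\begin{exa}
Let $S$ be the blow-up of $\PP^2$ at $r\ge10$ distinct points of a smooth cubic.
The strict transform of the cubic is anticanonical and has self-intersection
$9-r<0$. So the anticanonical model of $S^{[n]}$ is a point, and $K_S$ takes both
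signs on curves. By Theorem \ref{thm:main}, the category $D(S^{[n]})$ nevertheless
determines $S$ up to isomorphism, for any one value of $n\ge2$.
\end{exa}

\begin{exa}
Let $\mathcal L$ be a line bundle of order $m>4$ on an elliptic curve without
complex multiplication, and put $S=\PP(\owe\oplus\mathcal L)$.
This surface is elliptic and satisfies (b). By \cite{Ue17}, its Fourier--Mukai
partners are the surfaces $\PP(\owe\oplus\mathcal L^b)$ with $b$ prime to $m$, and
their isomorphism classes are indexed by $(\Z/m\Z)^*/\{\pm1\}$.
Theorem \ref{thm:main} shows that, for each $n$, these are exactly the surfaces $S'$
with $D(S'^{[n]})\cong D(S^{[n]})$.
\end{exa}

\end{document}
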